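\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ch}{{\mathfrak h}}
\newcommand{\ca}{{\mathfrak a}}
\newcommand{\cb}{{\mathfrak b}}
\newcommand{\cm}{{\mathfrak m}}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

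\begin{document}
\begin{center}
{\Large\bf A short proof that subgroups of\\[1.6mm]
direct limit Lie groups are initial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Gl\"ockner proved that every subgroup of a direct limit of
finite-dimensional Lie groups is an initial Lie subgroup. We give a short
proof of the full statement, using an explicit chart: a product of
exponentials in which new factors are inserted in the middle. We also
shorten the proof that such direct limits are topological groups with Lie
algebra.
\end{abstract}
{\footnotesize {\em Classification}: 22E65 (Primary) 58B10 (Secondary)\\[2mm]
{\em Key words}: direct limit group, initial Lie subgroup, coordinates of
the second kind, one-parameter group, topological group with Lie algebra}

\begin{center}
{\bf\Large Introduction}
\end{center}
Let $G$ be the direct limit of an ascending sequence of finite-dimensional
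Lie groups~$G_n$. In \cite{Sol}, H. Gl\"ockner settled two questions about
such groups from K.-H. Neeb's survey~\cite{Jap}. We give simpler proofs of
both answers:
\begin{itemize}
\item
Each subgroup $H\sub G$ is an initial Lie subgroup, and is even strongly
$C^k$-initial for all $k\in\N\cup\{\infty\}$ (Section~\ref{secinit}).
This is \cite[Theorem~2.1]{Sol}, our main concern. It solves
\cite[Problem~VII.3]{Jap}.
\item
$G$ is a topological group with Lie algebra (Section~\ref{sechom}).
This solves \cite[Problem~VII.2]{Jap}.
\end{itemize}
The Lie group structure on~$H$ comes from \cite[Proposition~7.2]{FUN},
where initiality is shown for the smooth maps of convenient calculus. To
treat $C^k$-maps on arbitrary locally convex domains, \cite{Sol} constructs
a chart of~$G$ of the form $\sigma(x)\tau(y)$ with $\sigma(x)\in H$, one
step $G_n$ at a time. We keep this plan, and with it the use of the Inverse
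Function Theorem along a compact set.

The obstacle is that the directions added at step~$n$ have to be
transversal along the whole of the chart already built. In \cite{Sol} the
new factors are attached on the outside. Transversality is then arranged by
forming a vector bundle of orthogonal complements and trivializing it over
a contractible base. Our observation is that the obstacle disappears if the
new factors are placed \emph{between} $\sigma(x)$ and~$\tau(y)$. The chart
becomes
\[
e^{x_1}e^{x_2}\cdots e^{x_n}\,e^{y_n}\cdots e^{y_2}e^{y_1},
\]
a particular ordering of the classical coordinates of the second kind. One
differentiation then finishes the proof. It replaces the product integrals
and the covering argument of~\cite{Sol}, and we need neither a chart of~$H$
nor the identity $L(H)\cap L(G_n)=L(H\cap G_n)$. We know of no earlier use
of this ordering for the problem, but have not compared it with the
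proofs in the chapter on direct limit groups of the recent
monograph~\cite{GaN}.

For the second theorem we enlarge compact identity neighbourhoods
successively, as in \cite{NSS} and~\cite{Sol}. A lemma based on the finite
intersection property, applied twice, replaces the case analysis
of~\cite{Sol}. For completeness, Section~\ref{secrest} gives brief proofs
of the two remaining theorems of that paper.\\[2.5mm]
{\bf Prerequisites.}
Manifolds and Lie groups are modelled on real locally convex spaces; see
\cite{Jap} and \cite{GaN} for the calculus. A manifold \emph{with rough
boundary} is locally a convex subset with dense interior of such a space.
This covers manifolds without boundary, with boundary and with corners, and
the Chain Rule remains valid \cite[Chapter~1]{GaN}. A dot denotes the
product in the tangent group~$TG$. No result of \cite{Sol} is used.

\section{Every subgroup of a direct limit group is initial}\label{secinit}
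We begin with the terminology and with the basic facts on the manifold
structures involved.

\begin{defn}
Let $k\in\N\cup\{\infty\}$, and let $\lambda\colon N\to M$ be an inclusion
of $C^k$-manifolds which is a $C^k$-map. Then $N$ is \emph{$C^k$-initial}
in~$M$ if every map $f\colon X\to N$ on a $C^k$-manifold~$X$ is $C^k$ as
soon as $\lambda\circ f$ is. It is \emph{strongly $C^k$-initial} if $X$ may
also have a rough boundary. A subgroup $H$ of a Lie group is an
\emph{initial Lie subgroup} if it has a Lie group structure which is
$C^k$-initial for all~$k$ and for which $L(\lambda)$ is injective.
\end{defn}

\begin{numba}\label{facts}
Let $G_1\sub G_2\sub\cdots$ be finite-dimensional Lie groups whose inclusion
maps are smooth homomorphisms. These need not be embeddings, and there is no
restriction on the number of components. Put $\cg_n:=L(G_n)$. By
\cite[Theorems~3.1 and~4.3, Lemmas~1.7 and~1.9]{FUN}, the union $G$ is a
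Lie group, the \emph{direct limit group}. Its Lie algebra is
$\cg=\bigcup_n\cg_n$ with the finest locally convex topology, the inclusions
$G_n\to G$ are smooth, and the following hold.
\begin{itemize}
\item[(a)]
$G$ is the direct limit of the $G_n$ as a topological space and as a smooth
manifold. In particular, an ascending union of open sets $U_n\sub G_n$ is
open in~$G$.
\item[(b)]
Let $\Omega$ be an ascending union of open sets $\Omega_n\sub\cg_n$. If
$\phi\colon\Omega\to G$ maps each $\Omega_n$ diffeomorphically onto an open
subset of~$G_n$, then $\phi$ is a diffeomorphism onto an open subset of~$G$.
(Such maps make up the atlas that defines~$G$.)
\item[(c)]
Each compact subset of $\cg$ lies in some~$\cg_n$. A map from $\cg$ to a
manifold is smooth if it is smooth on each finite-dimensional subspace. In
particular, linear maps on~$\cg$ are smooth.
\end{itemize}
We write $e^x:=\exp_{G_n}(x)$ for $x\in\cg_n$. This does not depend on~$n$.
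\end{numba}

\begin{numba}\label{subgp}
Any subgroup of a finite-dimensional Lie group has a unique Lie group
structure such that the inclusion is an immersion and is $C^k$-initial with
respect to finite-dimensional manifolds, for all $k\geq1$
\cite[Chapter~III, \S4.5, Proposition~9]{Bou}. Given a subgroup $H\sub G$,
we use this structure on $H_n:=H\cap G_n\sub G_n$. The inclusions
$H_n\to H_{n+1}$ are then smooth, so $H=\bigcup_nH_n$ is a direct limit
group. The inclusion $\lambda\colon H\to G$ is smooth by
{\bf\ref{facts}}\,(a), and $L(\lambda)$ is the inclusion of
$\ch:=\bigcup_nL(H_n)$ in~$\cg$.
\end{numba}

\begin{thm}\label{main}
Let $H$ be any subgroup of a direct limit group~$G$, with the Lie group
structure from {\bf\ref{subgp}}. Then $H$ is strongly $C^k$-initial in~$G$
for every $k\in\N\cup\{\infty\}$. In particular, $H$ is an initial Lie
subgroup.
\end{thm}

To define the chart, put $G_0:=\{1\}$ and $\cg_0:=\{0\}$. For $n\in\N$,
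choose vector subspaces $\ca_n$ and then $\cb_n$ such that
\[
\ch\cap\cg_n=(\ch\cap\cg_{n-1})\oplus\ca_n\,,\qquad
\cg_n=\cg_{n-1}\oplus\ca_n\oplus\cb_n\,.
\]
Then $\ch=\bigoplus_n\ca_n$ and $\cg=\ch\oplus\cm$, where
$\cm:=\bigoplus_n\cb_n$. For $x=x_1+\cdots+x_n\in\ch$ and
$y=y_1+\cdots+y_n\in\cm$ with $x_j\in\ca_j$ and $y_j\in\cb_j$, set
\[
\sigma(x):=e^{x_1}\cdots e^{x_n},\qquad
\tau(y):=e^{y_n}\cdots e^{y_1},\qquad
\phi(x+y):=\sigma(x)\tau(y)\,.
\]
Each space $\ca_1\oplus\cdots\oplus\ca_n$ lies in some $L(H_m)$, and there
$\sigma$ is a product of exponentials of~$H_m$. Hence
$\sigma\colon\ch\to H$ is smooth, by {\bf\ref{facts}}\,(c) for~$H$, and
$T_0\sigma=\id_\ch$. Also, $\phi$ restricts to smooth maps
$\phi_n\colon\cg_n\to G_n$.

\begin{la}\label{chart}
The map $\phi$ takes some open $0$-neighbourhood $\Omega\sub\cg$
diffeomorphically onto an open subset of~$G$. We can choose $\Omega$ invariant
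under the projection $\ch\oplus\cm\to\cm$.
\end{la}
\begin{proof}
Starting with $C_0:=\{0\}$, we construct compact sets
$C_n=C_{n-1}+A_n+B_n$, where $A_n\sub\ca_n$ and $B_n\sub\cb_n$ are closed
balls of positive radius around~$0$, such that
\[
\mbox{$\phi_n$ is injective on $C_n$, and $T_z\phi_n$ is invertible for all
$z\in C_n$.}
\]
Suppose that $C_{n-1}$ has been found, and let $z=x+y\in C_{n-1}$ with
$x\in\ch$, $y\in\cm$. By the order of the factors,
\[
\phi_n(z+a+b)=\sigma(x)\,e^ae^b\,\tau(y)\qquad
\mbox{for $a\in\ca_n$, $b\in\cb_n$.}
\]
So $T_z\phi_n$ maps $\ca_n\oplus\cb_n$ onto
$\sigma(x)\cdot(\ca_n\oplus\cb_n)\cdot\tau(y)$. By induction, it maps
$\cg_{n-1}$ onto $T_{\phi(z)}G_{n-1}=\sigma(x)\cdot\cg_{n-1}\cdot\tau(y)$.
Its image is therefore $\sigma(x)\cdot\cg_n\cdot\tau(y)=T_{\phi(z)}G_n$.
Thus $T_z\phi_n$ is invertible for all $z\in C_{n-1}$, and hence for all $z$
in a neighbourhood of $C_{n-1}$ in~$\cg_n$.

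Moreover, $\phi_n$ is injective on some neighbourhood of $C_{n-1}$.
Otherwise, compactness gives sequences $z_j\neq z_j'$ with
$\phi_n(z_j)=\phi_n(z_j')$ which converge to points of~$C_{n-1}$. The two
limits agree, as $\phi_n$ is injective on~$C_{n-1}$, and this contradicts
the Inverse Function Theorem. Any sufficiently small $A_n$ and $B_n$ will
now do.

The interior $\Omega_n$ of $C_n$ in $\cg_n$ is the sum of the corresponding
open balls. These sets ascend and are invariant under the projection, and
$\phi_n$ maps $\Omega_n$ diffeomorphically onto an open subset of~$G_n$.
Apply {\bf\ref{facts}}\,(b).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $X$ be a $C^k$-manifold, possibly with rough boundary, and let
$f\colon X\to H$ be such that $\lambda\circ f$ is~$C^k$. We show that $f$ is
$C^k$ near a given point~$p$. After a translation by $f(p)^{-1}\in H$ and
passage to a chart domain, we may assume that $f(p)=1$, that $X$ is convex
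and that $f(X)\sub\phi(\Omega)$. By Lemma~\ref{chart},
\[
f(q)=\sigma(\alpha(q))\,\tau(\beta(q))\qquad\mbox{for $q\in X$,}
\]
with $C^k$-maps $\alpha\colon X\to\ch$ and $\beta\colon X\to\cm$ such that
$\beta(X)\sub\Omega$ and $\beta(p)=0$. It suffices to prove $\beta=0$, for
then $f=\sigma\circ\alpha$ is a $C^k$-map to~$H$.

Fix $q\in X$ and put $c(t):=\beta(p+t(q-p))$ for $t\in[0,1]$. By
{\bf\ref{facts}}\,(c), $c$ is a $C^1$-curve in some~$\cg_n$, so
$\tau\circ c=\phi_n\circ c$ is a $C^1$-curve in~$G_n$. Its values lie
in~$H$, because those of $f$ and $\sigma$ do. By {\bf\ref{subgp}}, it is
therefore a $C^1$-curve in~$H_n$ on $]0,1[$. For each $t\in\;]0,1[$ we thus
have $(\tau\circ c)'(t)=v\cdot\tau(c(t))$ for some $v\in L(H_n)\sub\ch$, and
\[
T_{c(t)}\phi\,(c'(t))\;=\;v\cdot\tau(c(t))
\;=\;\frac{d}{ds}\Big|_{s=0}\sigma(sv)\,\tau(c(t))
\;=\;T_{c(t)}\phi\,(v)\,.
\]
Since $T_{c(t)}\phi$ is injective, $c'(t)=v\in\cm\cap\ch=\{0\}$. Hence
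$\beta(q)=\beta(p)=0$.\Punkt

\begin{rem}
The order of the factors matters. Let $G=\C^{(\N)}\rtimes\R$, where $t\in\R$
multiplies the $j$-th coordinate by $e^{ijt}$, and let $H=\R^{(\N)}$. Take
$\cb_1=\R$, and let $\ca_{j+1}$ and $\cb_{j+1}$ be the real and imaginary
axes of the $j$-th coordinate. Our map is $(u,v,t)\mapsto(u+iv,t)$ for
$u,v\in\R^{(\N)}$. Attaching the new factors on the outside gives
$(u,v,t)\mapsto((u_j+ie^{ijt}v_j)_j,t)$ instead. For $t=\pi/(2j)$ its
$j$-th coordinate is $u_j-v_j$, so it is injective on no $0$-neighbourhood.
\end{rem}

\section{One-parameter subgroups determine the topology of the Lie algebra}
\label{sechom}
Give the set $\Hom_c(\R,G)$ of continuous one-parameter groups the
compact-open topology. In the terminology of \cite[Definition~2.11]{HaM},
$G$ is a \emph{topological group with Lie algebra} if reparametrization, the
Trotter product formula and the commutator formula define a scalar
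multiplication, an addition and a bracket which make $\Hom_c(\R,G)$ a
topological Lie algebra.

For a direct limit group~$G$, put $\gamma_x(t):=e^{tx}$ and consider
\[
\Gamma\colon\cg\to\Hom_c(\R,G)\,,\quad x\mapsto\gamma_x\,.
\]
By \cite[Proposition~4.6]{FUN}, every continuous one-parameter group is of
the form $\gamma_x$, and the two formulas applied to $\gamma_x$ and
$\gamma_y$ yield $\gamma_{x+y}$ and $\gamma_{[x,y]}$. So $\Gamma$ is a
bijection which respects the three operations. It is continuous because
$(t,x)\mapsto e^{tx}$ is. The point of the next theorem, due to~\cite{Sol},
is that $\Gamma$ is open.

\begin{thm}\label{main2}
For every direct limit group~$G$, the map $\Gamma$ is a homeomorphism.
Hence $G$ is a topological group with Lie algebra.
\end{thm}

\begin{la}\label{arcs}
Let $x\in\cg$, and let $Z\sub\cg\setminus\{x\}$ meet each $\cg_n$ in a
compact set. Then there is an open identity neighbourhood in~$G$ which
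contains none of the arcs
$c_z:=\{e^{-tx}e^{tz}\colon 0\leq t\leq1\}$ with $z\in Z$.
\end{la}
\begin{proof}
Omitting finitely many steps, we may assume $x\in\cg_1$. Call a set
\emph{thin} if it contains none of these arcs. The set $K_0:=\{1\}$ is thin,
since $x\notin Z$. Suppose that $K_{n-1}$ is thin and compact in~$G_n$. For
compact identity neighbourhoods $Q\sub G_n$, put
\[
Z_Q:=\{z\in Z\colon c_z\sub K_{n-1}Q\}\,.
\]
If $z\in Z_Q$, then $\gamma_z([0,1])$ lies in a compact subset of~$G_n$, on
which $G$ and $G_n$ induce the same topology. So $\gamma_z$ is a continuous
one-parameter group of~$G_n$, and $z\in\cg_n$. The $Z_Q$ thus form a downward
directed family of closed subsets of the compact set $Z\cap\cg_n$. Their
intersection is empty, because $\bigcap_QK_{n-1}Q=K_{n-1}$ is thin. Hence
some $Z_Q$ is empty, and $K_n:=K_{n-1}Q$ is thin and compact in~$G_n$.

The interior $V_n$ of $K_n$ in~$G_n$ contains $K_{n-1}$. So $V:=\bigcup_nV_n$
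is an open identity neighbourhood, by {\bf\ref{facts}}\,(a). Each arc $c_z$
is compact in some~$G_m$. If it lay in~$V$, it would therefore lie in
some~$V_n$, which is impossible.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main2}.}
Fix any norm on the vector space~$\cg$. Apply Lemma~\ref{arcs} to the
point~$0$ and the unit sphere. This gives an open identity neighbourhood~$W$
such that $\gamma_z([0,1])\sub W$ implies $\|z\|<1$.

Now let $U\sub\cg$ be open and $x\in U$. Choose $\ve>0$ with
$\gamma_x([0,\ve])\sub W$. Apply the lemma to $x$ and
$Z:=\{z\in\cg\setminus U\colon\|z\|\leq1/\ve\}$, obtaining an open identity
neighbourhood~$V$. The two conditions
\[
\gamma([0,\ve])\sub W\,,\qquad
\gamma_x(t)^{-1}\gamma(t)\in V\quad\mbox{for all $t\in[0,1]$}
\]
define a neighbourhood of $\gamma_x$ in $\Hom_c(\R,G)$. If $\gamma_z$
satisfies them, then $\|z\|<1/\ve$ by the first and $z\notin Z$ by the
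second. Hence $z\in U$, and so $\Gamma(U)$ is a neighbourhood
of~$\gamma_x$.\Punkt

\section{Bounded sequences and formal diffeomorphisms}\label{secrest}
The other two theorems of \cite{Sol} do not involve direct limits of
finite-dimensional groups, and we claim no new idea for them. The first
proof below condenses the $\sigma$-compactness argument of~\cite{Sol}. The
second combines Borel's classical theorem with a standard cut-off.

\begin{thm}
Let $k\in\N\cup\{\infty\}$. No manifold structure on $\ell^\infty$ is
$C^k$-initial in~$\R^\N$.
\end{thm}
\begin{proof}
Suppose that there is one, modelled on~$E$. Then
$g\colon\R\times\R^\N\to\ell^\infty$, $g(r,x):=(r\sin x_n)_n$, is~$C^k$. It
maps $S:=\R\times[-\pi,\pi]^\N$ onto~$\ell^\infty$. Since $S$ is metrizable
and $\sigma$-compact, its open subsets are $\sigma$-compact. The same
follows for the open subsets of~$\ell^\infty$, for some $0$-neighbourhood
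in~$E$, and so for~$E$. The map $x\mapsto\lambda(g(1,x))$ has derivative
$\id$ at~$0$, so $T_0\lambda\colon E\to\R^\N$ is onto. Thus $\R^\N$ is
$\sigma$-compact, contrary to Baire's theorem.
\end{proof}

\begin{thm}
Let $M$ be a $\sigma$-compact manifold of dimension $n\geq1$, with a chart
centred at~$p$. Let $D$ be the Lie group of compactly supported
diffeomorphisms which fix~$p$ and have positive Jacobian there. Let $F$ be
the Lie group of formal diffeomorphisms of~$\R^n$ whose linear part has
positive determinant. Then Taylor expansion at~$p$ is a surjective
homomorphism $D\to F$ of Lie groups.
\end{thm}
\begin{proof}
It is a homomorphism by the Chain Rule. It is smooth because $F$ is open in
a product of lines and each Taylor coefficient is a smooth function on~$D$.

Fix a smooth function $\chi\colon\R^n\to[0,1]$, supported in the unit ball
and equal to~$1$ near~$0$, and put $\kappa:=1+\sup\|\chi'\|$. Consider an
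element of~$F$ whose linear part $A$ satisfies $\|A-\id\|<1/\kappa$. By
Borel's theorem, which realizes every formal power series by a smooth map,
it is the Taylor series of some smooth map $\id+w$. For
$w_\ve(x):=\chi(x/\ve)w(x)$, the mean value estimate gives
\[
\sup\|w_\ve'\|\;\leq\;\kappa\sup_{\|x\|\leq\ve}\|w'(x)\|\;<\;1
\]
if $\ve$ is small. Then $\id+w_\ve$ is a diffeomorphism supported in the
chart, so it defines an element of~$D$ with the given Taylor series. The
image of $D$ is thus a subgroup containing the preimage in~$F$ of an
identity neighbourhood of $\GL_n^+(\R)$. As $\GL_n^+(\R)$ is connected, the
image is~$F$.
\end{proof}

\end{document}
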